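\documentclass{blois}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Meff}{M_{\rm eff}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Photo}{}

\begin{document}
\vspace*{4cm}
\title{$B$-PHYSICS ANOMALIES: $B_s$ MIXING AND THE $U_1$ LEPTOQUARK
WITH AN ARBITRARY LEPTON SPECTRUM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle\abstracts{In gauge models of the $U_1$ leptoquark, $B_s$ mixing is
understood to require a vector-like lepton near the TeV scale. This has been
shown for one vector-like family and for particular textures. We determine, at
one loop, what survives for an arbitrary spectrum. If the couplings have no
relative phases, $n$ lepton doublets relax the bound by at most a factor $n$,
which is optimal. Unitarity further limits the factor to $0.46\ln(16K)$ for
every $n$, where $K$ is bounded by the couplings to Standard Model fermions. The
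optimal factor grows as $(\ln K)/\pi$. A chain of two doublets halves the mixing
amplitude without tuning. With a relative phase two doublets can cancel it
exactly, and no bound remains.}

\section{Introduction}

In the Standard Model (SM), neutral meson mixing is suppressed by the unitarity
of the quark mixing matrix, and its size measures the mass of the heaviest
fermion in the loop. The same mechanism operates in gauge models of the vector
leptoquark $U_1\sim(\mathbf 3,\mathbf 1,2/3)$, a leading candidate for the New
Physics (NP) behind the $B$-anomalies. Since the overview in
Ref.~\cite{Allwicher}, the $\mu/e$ ratios $R_{K^{(*)}}$ have returned to their SM
values \cite{LHCb}, while the average of $R_{D^{(*)}}$ quoted in early 2026 was
$3.8\sigma$ away from the SM \cite{vanTonder}.

The central quantity is therefore the coefficient $C_{LL}^{23\tau\tau}$. It
contributes to $R_{D^{(*)}}$, enhances $b\to s\tau\tau$ and induces a
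lepton-universal shift in $b\to s\ell\ell$ \cite{Cornella,Balta}. It is limited by
$B_s-\bar B_s$ mixing \cite{Allwicher,Cornella}, through a box diagram that grows
with the mass $M_L$ of the vector-like leptons \cite{Calibbi,DiLuzio}. The
existing analyses are of two kinds.
\begin{itemize}
\item \textit{One vector-like family}. The box is fixed by
  $C_{LL}^{23\tau\tau}$ and the masses, and the anomalies require
  $M_L\lesssim1.5$~TeV \cite{FIKS,Cornella,Crosas}.
\item \textit{Several families with a given texture}. Models with three families
  lead to similar conclusions \cite{DiLuzio,FNK}, with $M_L$ up to
  $1.5$--$2$~TeV in Ref.~\cite{FNK}.
\end{itemize}
Direct searches now exclude $M_L<910$~GeV \cite{ATLAS}, so this bound matters for
the expectation that the model can be confirmed or ruled out \cite{Allwicher}.
However, different heavy leptons can interfere destructively, and the analyses
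above do not say by how much. Here we bound the box over all spectra and
couplings, and construct models that come close to the bounds. To our knowledge
this has not been done before.

\section{EFT for $B_s$ mixing: an arbitrary lepton spectrum}

We consider $SU(4)\times SU(3)'\times SU(2)_L\times U(1)_X$ models
\cite{DiLuzio,FIKS} with any number of fermion doublets, each a singlet or a
quadruplet of $SU(4)$. In the mass basis the left-handed interaction is
\be
\mathcal L\supset\frac{g_U}{\sqrt2}\,U_1^\mu\,\beta_L^{i\alpha}\,
(\bar q_L^i\gamma_\mu\ell_L^\alpha)+{\rm h.c.}\,,\qquad \beta_L\beta_L^\dagger=P\,,
\ee
where the indices include the heavy states and $P$ is the projector onto the
quarks charged under $SU(4)$. The flavour-changing couplings of the $Z'$ and of
the coloron are also proportional to $P$.

We assume \textit{down alignment}, in the form $P_{sj}P_{jb}=0$ for every quark
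$j$. This is automatic if $b_L$ lies entirely in quadruplets. Summing over $j$
gives $P_{sb}=0$, and the neutral vectors contribute to $B_s$ mixing neither at
tree level nor through boxes. We work at one loop, take the radial scalars to be
decoupled, and neglect electroweak breaking in the NP amplitude. Only the $U_1$
box is then left.

Define $\lambda_\alpha=\beta_L^{s\alpha}\beta_L^{b\alpha*}$ and
$\lambda=\lambda_e+\lambda_\mu+\lambda_\tau\neq0$. In the normalisation
$\mathcal L=-\frac{2}{v^2}C_{LL}^{ij\alpha\beta}
(\bar q_L^i\gamma_\mu\ell_L^\alpha)(\bar\ell_L^\beta\gamma^\mu q_L^j)$,
tree-level matching gives
\be
\CC\equiv\sum_{\ell=e,\mu,\tau}C_{LL}^{23\ell\ell}=C_U\lambda\simeq
C_{LL}^{23\tau\tau}\,,\qquad C_U=\frac{g_U^2v^2}{4M_U^2}\,.
\ee
Let the heavy lepton doublets have $n$ distinct masses $M_\alpha$, the smallest
being $M_L$. We give them the weights $c_\alpha=-\lambda_\alpha/\lambda$, summed
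over degenerate states. The sum of all the $\lambda_\alpha$ is $P_{sb}=0$, and by
Cauchy--Schwarz the sum of their moduli is at most $s_Q\equiv\sqrt{P_{ss}}\le1$.
Hence
\be
\sum_{\alpha=1}^nc_\alpha=1\,,\qquad
K\equiv\sum_{\alpha=1}^n|c_\alpha|\le\frac{s_Q\,C_U}{|\CC|}-1\,.
\label{eq:K}
\ee

We evaluate the box in unitary gauge, with Euclidean loop momentum $k_E^2=t$.
Each lepton line contributes $\sum_{\rm all}\lambda_\alpha/(t+M_\alpha^2)
=\lambda f(t)/t$, where
\be
f(t)=\sum_{\alpha=1}^n\frac{c_\alpha}{1+t/M_\alpha^2}\,,\qquad f(0)=1\,,
\ee
so the integral converges. The terms with zero, one and two factors
$k_\mu k_\nu/M_U^2$ from the vector propagators give the same Dirac structure,
in the ratio $1:2u:u^2/4$ with $u=t/M_U^2$. The result is
\be
\mathcal H_{\rm eff}=\frac{\CC^2\Meff^2}{8\pi^2v^4}(\bar s_L\gamma_\mu b_L)^2\,,
\qquad \Meff^2=\int_0^\infty\! dt\;w\!\left(\frac{t}{M_U^2}\right)f(t)^2\,,
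\label{eq:box}
\ee
\be
w(u)=\frac{1+2u+u^2/4}{(1+u)^2}=1-\frac34\,\frac{u^2}{(1+u)^2}\,.
\label{eq:w}
\ee
For $n=1$ one recovers the Inami--Lim function $S_0$ \cite{IL}, as in
Ref.~\cite{DiLuzio}:
\be
\Meff^2=\Mbar^2\equiv M_U^2\,S_0(M_L^2/M_U^2)\,.
\ee
The mass $\Mbar$ increases with both $M_L$ and $M_U$, and $\Mbar\simeq M_L$ for
$M_L\ll M_U$.

\section{How heavy can the vector-like leptons be?}

At fixed $\CC$, the data bound $|\Meff|$ from above. The question is how much
smaller than $\Mbar$ this can be. In this section the $c_\alpha$ are real, of
either sign, as happens if the vector-like sector conserves CP. We prove three
statements, with inequalities valid for all ratios $M_\alpha/M_U$.
\begin{itemize}
\item \textit{Fixed number of doublets}. One has
  \be
  \Meff\ge\Mbar/n\,,
  \label{eq:A}
  \ee
  and $n$ cannot be replaced by a smaller constant.
\item \textit{Fixed spectrum}. The masses obey the sum rule
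  \be
  \frac1{\Meff}\le\left(\frac{2\sqrt3}{\pi}\right)^{1/2}\sum_{\alpha=1}^n
  \left(\frac1{M_\alpha^2}+\frac3{4M_U^2}\right)^{1/2}.
  \label{eq:B}
  \ee
  The prefactor, about $1.05$, cannot be lowered below 1.
\item \textit{Any number of doublets}. Let $N(K)$ be the supremum of $M_L/\Meff$
  at $M_U\to\infty$, over all $n$, all spectra and all real weights with
  $\sum c_\alpha=1$ and $\sum|c_\alpha|\le K$. Then
  \be
  \Meff\ge\frac{\Mbar}{N(K)}\,,\qquad N(K)\le0.46\ln(16K)\,,\qquad
  \lim_{K\to\infty}\frac{N(K)}{\ln K}=\frac1\pi\,.
  \label{eq:C}
  \ee
\end{itemize}
Since $K$ is limited by Eq.~(\ref{eq:K}), the last statement needs no information
on the heavy sector. Mathematically these are inequalities of Nikolskii type,
which compare a value of a rational function with an integral norm. Related ones
can be found in Refs.~\cite{BZ,CD}. The tools we use (Legendre polynomials,
Cauchy matrices, Fourier and Hankel transforms) are classical.

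\subsection{Removing the leptoquark mass}

Write $I[M_\alpha]=\int_0^\infty f^2dt$, which is $\Meff^2$ at $M_U\to\infty$.
Since $w$ decreases from $w(0)=1$, we can regard $w(t/M_U^2)$ as the probability
that a random cutoff $T$ exceeds $t$. Explicitly, $T=\infty$ with probability
$1/4$, and otherwise $u=T/M_U^2$ has density $-w'(u)=\frac32u/(1+u)^3$. Thus
\be
\Meff^2=\Big\langle\int_0^Tf^2dt\Big\rangle\,,\qquad
\langle1/T\rangle=\frac{3}{4M_U^2}\,.
\ee
The substitution $t=t'/(1+t'/T)$ gives
\be
\int_0^Tf^2dt=I[M_\alpha(T)]\,,\qquad
\frac1{M_\alpha(T)^2}=\frac1{M_\alpha^2}+\frac1T\,,
\label{eq:shift}
\ee
with the \textit{same} weights $c_\alpha$. The case $n=1$ shows that
$\langle M_L(T)^2\rangle=\Mbar^2$. Consequently, if $I\ge M_L^2/N^2$ holds for
given weights and all spectra, then $\Meff\ge\Mbar/N$ for every $M_U$. It is
enough to study $I$, and we set $M_L=1$ and $a_\alpha=M_\alpha^2\ge1$.

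The loop function $F_{\Delta F=2}$ of Ref.~\cite{FIKS}, also used in
Ref.~\cite{FNK}, corresponds to Eq.~(\ref{eq:w}) without the term $2u$. We find
this term to be present, but the argument covers both choices. Their weight
decreases to $1/5$ at $u=4$ and stays between $1/5$ and $1/4$ afterwards.
Replacing it by $1/5$ for $u>4$ gives Eqs.~(\ref{eq:A}) and (\ref{eq:C}) with
$\Mbar^2\to4M_U^2F_{\Delta F=2}-M_L^4/(80M_U^2)$. The numerical limits of
Section~4 would then be weaker.

\subsection{Fixed number of doublets}

We have $f=Q(t)/\prod_\alpha(1+t/a_\alpha)$, where $Q$ is a real polynomial with
$\deg Q<n$ and $Q(0)=1$. With $z=1/(1+t)$,
\be
|f|\ge\frac{|Q(t)|}{(1+t)^n}=z\,|p(z)|\,,\qquad \deg p<n\,,\quad p(1)=1\,,
\ee
so that $I\ge\int_0^1p^2dz$. The orthonormal Legendre polynomials on $[0,1]$
take the values $\sqrt{2k+1}$ at $z=1$. Cauchy--Schwarz therefore gives
\be
1=p(1)^2\le\sum_{k=0}^{n-1}(2k+1)\int_0^1p^2dz\le n^2I\,,
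\ee
which proves Eq.~(\ref{eq:A}). For distinct masses every such $Q$ arises from
some weights. Taking the $Q$ that saturates Cauchy--Schwarz and letting all
$a_\alpha\to1$, we get $I\to1/n^2$ by dominated convergence. This proves the
optimality claims made after Eqs.~(\ref{eq:A}) and (\ref{eq:B}).

\subsection{Fixed spectrum}

Let $s_\alpha=1/M_\alpha$, $p_k=\sum_\alpha s_\alpha^k$, and let
$\Gamma_{\alpha\beta}=1/(s_\alpha+s_\beta)$, a positive definite matrix. Then
\be
I=\sum_{\alpha,\beta}c_\alpha c_\beta
\frac{\ln(s_\alpha^2/s_\beta^2)}{s_\alpha^2-s_\beta^2}
=2\int_0^\infty dy\;x^T\Gamma x\,,\qquad x_\alpha=\frac{c_\alpha}{s_\alpha+y}\,,
\label{eq:gram}
\ee
where the diagonal terms are understood as limits. The vector
$b_\alpha=s_\alpha+y$ satisfies $b^Tx=1$, so
$x^T\Gamma x\ge1/(b^T\Gamma^{-1}b)$.

To compute the denominator, define $r_\alpha$ by
\be
\prod_\alpha\frac{z+s_\alpha}{z-s_\alpha}=1+\sum_\alpha\frac{r_\alpha}{z-s_\alpha}\,.
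\ee
Expanding at large $z$ gives $\sum r_\alpha=2p_1$,
$\sum r_\alpha s_\alpha=2p_1^2$ and $\sum r_\alpha s_\alpha^2=(4p_1^3+2p_3)/3$.
Setting $z=-s_\beta$ gives $\sum_\alpha\Gamma_{\beta\alpha}r_\alpha=1$, and hence
$\sum_\alpha\Gamma_{\beta\alpha}s_\alpha r_\alpha=2p_1-s_\beta$. It follows that
$(\Gamma^{-1}b)_\alpha=(2p_1+y-s_\alpha)r_\alpha$ and
\be
b^T\Gamma^{-1}b=2p_1\Big[(y+p_1)^2+\frac{p_1^2}3\Big]-\frac23p_3\,.
\ee
Dropping the last term and integrating over $y$, we find
$I\ge\pi/(2\sqrt3\,p_1^2)$. We apply this to the masses $M_\alpha(T)$ and average
over $T$. Jensen's inequality gives
$\langle p_1^{-2}\rangle\ge\langle p_1\rangle^{-2}$ and
$\langle p_1\rangle\le\sum_\alpha(M_\alpha^{-2}+\langle1/T\rangle)^{1/2}$,
which proves Eq.~(\ref{eq:B}).

\subsection{Any number of doublets}

Put $t=\sinh^2\phi$ and $a=\cosh^2\theta$, so that
\be
t+a=\cosh(\phi+\theta)\cosh(\phi-\theta)\,,
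\label{eq:fact}
\ee
\be
\frac{a}{t+a}\frac{dt}{t}=
\big[2\coth\phi-\tanh(\phi+\theta)-\tanh(\phi-\theta)\big]d\phi\,.
\ee
With $\xi=\pi\nu/2$, the Abel-regularised sine transforms of $\coth\phi$ and
$\tanh\phi$ are $\frac\pi2\coth\xi$ and $\frac\pi2/\sinh\xi$. The two shifts by
$\pm\theta$ multiply the latter by $2\cos\nu\theta$. Therefore
\be
\Phi(\nu)\equiv\frac1\pi\int_0^\infty\frac{dt}t\,f\sin\nu\phi
=\coth\xi-\frac{\sum_\alpha c_\alpha\cos\nu\theta_\alpha}{\sinh\xi}\,.
\ee
The spectrum enters only through a sum bounded by $K$, and its effect is
exponentially small at large $\nu$. This is the origin of the logarithm.

Using $4\sin^3x=3\sin x-\sin3x$ and $3\coth\xi-\coth3\xi\ge2$, we obtain
\be
\frac4\pi\int_0^\infty\frac{dt}t\,f\sin^3\nu\phi=3\Phi(\nu)-\Phi(3\nu)
\ge2-\frac{3K}{\sinh\xi}-\frac K{\sinh3\xi}\,.
\label{eq:test}
\ee
Lazarevi\'c's inequality, $\cosh\phi\le(\sinh\phi/\phi)^3$, gives
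$dt/t^2\le2\,d\phi/\phi^3$. Hence
\be
\int_0^\infty\frac{dt}{t^2}\sin^6\nu\phi\le2\nu^2\int_0^\infty\frac{\sin^6x}{x^3}dx
=\frac{3\nu^2}{8}\ln\frac{256}{27}\,.
\ee
By Cauchy--Schwarz, the left side of Eq.~(\ref{eq:test}) is then at most
$0.745\,\xi\sqrt I$. Choose $\xi=\ln(16K)$. Since $K\ge1$, the right side is at
least $2-0.3765-0.0005=1.623$. Thus $I^{-1/2}\le0.46\ln(16K)$, which proves the
two inequalities in Eq.~(\ref{eq:C}). Table~\ref{tab} shows that little is lost
for moderate $K$.

\begin{table}[t]
\caption{Explicit spectra, with $I$ from Eq.~(\ref{eq:gram}). The lower limit on
$N(K)$ is $I^{-1/2}$ and the upper limit is $0.46\ln(16K)$.}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$K$ & $M_\alpha^2/M_L^2$ & $c_\alpha$ & $I$ & $N(K)$\\ \hline
3 & $1,\ 5/2$ & $2,\ -1$ & 0.3914 & 1.59--1.79\\
5 & $1,\ 9/5$ & $3,\ -2$ & 0.3298 & 1.74--2.02\\
8.6 & $1,\ 2,\ 8$ & $4.3,\ -3.8,\ 0.5$ & 0.2371 & 2.05--2.27\\ \hline
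\end{tabular}
\end{center}
\end{table}

\subsection{The limit of large $K$}

\textit{Upper bound}. Fix $0<\eta<\pi/2$. For $|y|\le\eta$ one has
$|\cosh(x+iy)|\ge\cos\eta\cosh x$, so Eq.~(\ref{eq:fact}) gives
$|f|\le K/\cos^2\eta$ in the strip $|{\rm Im}\,\phi|\le\eta$. The function
$G(\phi)=fe^{-\phi^2}$ is even and analytic there. Its Hankel transform is
\be
\tilde G(k)=\int_0^\infty G\,J_0(k\phi)\,\phi\,d\phi
=\frac12\int_{\mathbb R+i\eta}G\,H_0^{(1)}(k\phi)\,\phi\,d\phi\,.
\ee
The exponential decay of $H_0^{(1)}$ in the upper half-plane implies
$|\tilde G(k)|\le AKe^{-\eta k}$ for $k\ge1$, with $A$ depending only on $\eta$.
Parseval's identity and $2\phi\le\sinh2\phi$ give
$\int_0^\infty\tilde G^2k\,dk\le I/2$. Splitting the inversion formula at
$k=\sigma\ge1$, we find
\be
1=G(0)=\int_0^\infty\tilde G\,k\,dk\le\frac\sigma2\sqrt I
+AK\int_\sigma^\infty ke^{-\eta k}dk\,.
\ee
For $\sigma=(\ln K+2\ln\ln K)/\eta$ the last term vanishes as $K\to\infty$. Hence
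$\limsup N(K)/\ln K\le1/(2\eta)$, and we let $\eta\to\pi/2$.

\textit{Lower bound}. For $\sigma>0$ consider
\be
f_\sigma=\frac{2J_1(\sigma\phi)}{\sigma\phi}\,e^{-\phi^2/3}\,.
\ee
From $\sinh2\phi\le2\phi\,e^{2\phi^2/3}$ and $\int_0^\infty J_1^2\,dx/x=1/2$ we get
$\int_0^\infty f_\sigma^2dt\le4/\sigma^2$. Being even and entire in $\phi$,
$f_\sigma$ is analytic in $t$ outside the cut $t\le-1$, and it vanishes rapidly at
infinity. Cauchy's formula then gives $f_\sigma=\int_1^\infty dc(a)/(1+t/a)$, where
$dc$ is real, $\int dc=f_\sigma(0)=1$ and
$|dc|\le|f_\sigma|_{\phi=\theta+i\pi/2}\,da/(\pi a)$. Since
$|2J_1(z)/z|\le e^{|{\rm Im}\,z|}$ and $da/a\le2\,d\theta$,
\be
\int|dc|\le\sqrt{3/\pi}\;e^{\pi^2/12}\,e^{\pi\sigma/2}<2.23\,e^{\pi\sigma/2}\,.
\ee
The function $1/(1+t/a)$ depends continuously on $a$ in $L^2(dt)$, with norm
$\sqrt a$, and $\int\sqrt a\,|dc|$ is finite. Collecting $dc$ into finitely many
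point masses therefore approximates $f_\sigma$ arbitrarily well in $L^2$. This
preserves $\int dc$ and does not increase $\int|dc|$. We conclude that
$N(K)\ge\frac1\pi\ln(K/2.23)$, which completes the proof of Eq.~(\ref{eq:C}).

\section{Simplified models: the case of a lepton chain}

All masses and weights with $|\lambda|<1/(1+K)$, real or complex, occur in a
gauge model. Take model II of Ref.~\cite{FIKS} with $n$ vector-like quadruplets,
so that there are $n+1$ left-handed quadruplets $\psi_0,\dots,\psi_n$. The vacuum
expectation value of an $SU(4)$ adjoint makes the quark and lepton mass matrices
independent. Choose the former so that $b_L$ is the quark in $\psi_0$, while $s_L$
enters only $\psi_n$, with amplitude $s_Q$. Choose the latter to be
$\mathcal M_{j\alpha}=W_{j\alpha}M_\alpha$, where $W$ is unitary, its columns are
labelled by $(\tau,\alpha)$, and its first and last rows are
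\be
W_0=\Big(\cos\chi\,,\ \sin\chi\sqrt{|c_\alpha|/K}\Big)\,,\qquad
W_n=\Big(\cos\chi'\,,\ -\sin\chi'\,\frac{c_\alpha}{\sqrt{K|c_\alpha|}}\Big)\,.
\ee
These rows are orthonormal if $\tan\chi\tan\chi'=K$. They give the weights
$c_\alpha$ and $\lambda=s_Q\cos\chi\cos\chi'$, which equals $s_Q/(1+K)$ for
$\chi=\chi'$. Two cases with $n=2$ are of particular interest.
\begin{itemize}
\item \textit{A nearest-neighbour chain}. Let one right-handed lepton couple only
  to $\psi_{0,1}$ and the other only to $\psi_{1,2}$. (Chains of vector-like
  fermions are used to suppress flavour violation in a different setting in
  Ref.~\cite{AFHM}.) All phases in the chain can be removed, and
  $(\mathcal M\mathcal M^\dagger)_{20}=0$ forces $\sum c_\alpha M_\alpha^2=0$.
  Hence
  \be
  f(t)=\frac{1}{(1+t/M_1^2)(1+t/M_2^2)}\,,
  \ee
  and the box is smaller than for one doublet whatever the values of the four
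  links. For example, links with squares
  $(\frac{12}{25},\frac{51}{50},\frac{25}{102},\frac{64}{51})M_L^2$ give
  $M_2^2=2M_L^2$, $K=3$, $\beta_L^{b\tau}=0.8$ and
  $\beta_L^{s\tau}=s_Q/\sqrt{17}$. As $w\le1$, one finds
  $\Meff^2\le(6-8\ln2)M_L^2\simeq0.455\,M_L^2$.
\item \textit{A relative phase}. With $c_2=1-c_1$, $\Meff^2$ is a real quadratic
  polynomial in $c_1$, positive on the real axis. It therefore has two complex
  roots, for any $M_1\ne M_2$ and any $M_U$. At these roots \textit{the box
  vanishes}. For $M_2=2M_1\ll M_U$, Eq.~(\ref{eq:gram}) gives
  $c_1\simeq1.65\pm0.59\,i$, with only $K\simeq2.6$. This cancellation is tuned,
  but it shows that the condition on the phases in Section~3 cannot be dropped.
\end{itemize}

To obtain numbers, we divide Eq.~(\ref{eq:box}) by the SM amplitude:
\be
\left|\frac{M_{12}^{U_1}}{M_{12}^{\rm SM}}\right|
=\frac{|\CC\Meff|^2}{|V_{ts}V_{tb}|^2M_W^2S_0(x_t)}
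\simeq\left|\frac{\CC\Meff}{5.0~{\rm GeV}}\right|^2 ,
\ee
using $|V_{ts}V_{tb}|=0.041$ and $S_0(x_t)=2.3$. We neglect the running above
$m_t$ and higher orders in $g_U$, which can be sizeable \cite{FIKS}. As reference
inputs we allow a 10\% effect, i.e.\ $|\CC\Meff|\le1.58$~GeV, and take
$M_U\ge3$~TeV and $C_U\le0.02$. For real weights the consequences are as follows.
\begin{itemize}
\item \textit{Mass of the lightest doublet}. Let $|\CC|=1.6\times10^{-3}$, enough
  to raise $R_{D^{(*)}}$ by about 8\%. One doublet requires
  $M_L\lesssim1.0$~TeV. The chain above allows $1.46$~TeV, and the last spectrum
  of Table~\ref{tab} allows $2.0$~TeV. In general $K\le11.5$, so $N\le2.40$ and
  $\Mbar\le2.37$~TeV. Since $S_0(0.81)=0.628$,
  \be
  M_L<2.7~{\rm TeV}\qquad\mbox{for any number of doublets.}
  \ee
\item \textit{Size of} $C_{LL}^{23\tau\tau}$. Let $M_L\ge910$~GeV, assuming that
  the limit of Ref.~\cite{ATLAS} applies, so that $\Mbar\ge886$~GeV. One doublet
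  requires $|\CC|<1.8\times10^{-3}$, while the second spectrum of
  Table~\ref{tab} allows $3.0\times10^{-3}$. In general
  \be
  |\CC|<3.6\times10^{-3}\qquad\mbox{for any number of doublets.}
  \label{eq:Cmax}
  \ee
  Indeed, otherwise $K<4.6$ and $N<1.98$, which implies
  $|\CC|<3.54\times10^{-3}$, a contradiction.
\item \textit{Enhancement of} $B\to K\tau\tau$. For real, purely left-handed
  couplings, Ref.~\cite{Balta} gives the central value
  $10^8\,\mathcal B(B^+\to K^+\tau^+\tau^-)=185+7.5\,\Delta+0.93\,\Delta^2$ over
  the full kinematic range, where $\Delta=\Delta C_9^\tau=-\Delta C_{10}^\tau$.
  Here $|\Delta|=2\pi|\CC|/(\alpha|V_{ts}V_{tb}|)$. With $\alpha=1/128$,
  Eq.~(\ref{eq:Cmax}) gives $\mathcal B\lesssim5.4\times10^{-5}$, against
  $1.6\times10^{-5}$ for one doublet. This is still ten times below the
  experimental limit quoted in Ref.~\cite{Balta}.
\item \textit{Universal shift in} $b\to s\ell\ell$. The leading-logarithm result
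  $|\Delta C_9^U|=\frac23|\CC|\ln(\Lambda^2/m_b^2)/|V_{ts}V_{tb}|$, with
  $\Lambda=2$~TeV \cite{Cornella}, gives $|\Delta C_9^U|\lesssim0.7$.
\end{itemize}
Other observables can only strengthen these upper limits. The examples, on the
other hand, have been tested against $B_s$ mixing alone. They need a large $s_Q$
($0.41$ for the chain with $\beta_L^{s\tau}=0.1$), whereas kaon mixing requires
$s_Q\lesssim0.1$ when only one light generation mixes with the quadruplets
\cite{Crosas}. A realistic version would need the $U(2)$-symmetric quark mixing of
Ref.~\cite{DiLuzio}, and a new analysis of $D$ mixing, $B\to K\nu\bar\nu$ and
collider data, which we have not carried out.

\section{Outlook}

The usual bound on the vector-like lepton mass depends on the heavy spectrum, and
a second doublet is enough to weaken it without tuning. Without relative phases,
however, the gain is at most linear in the number of doublets and logarithmic in
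$C_U/|C_{LL}^{23\tau\tau}|$. For our reference inputs, no such spectrum raises the
allowed $C_{LL}^{23\tau\tau}$ by more than a factor of about two, or the lightest
doublet above $2.7$~TeV. Excluding vector-like leptons up to $1.5$~TeV would thus
leave room in $B_s$ mixing for non-minimal spectra. Under the assumptions of
Section~2, an exclusion beyond the bound in Eq.~(\ref{eq:C}) would leave only a
cancellation that relies on a new CP-violating phase.

\end{document}
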